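\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ha}{\mathcal H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cO}{\mathcal O}

\title[Nodal sets of the plate operator]
{Yau's Estimates for Nodal Sets of the Fourth-order Plate Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the nodal sets of eigenfunctions, $\Delta^2u=k^4u$, of a plate with clamped, simply supported, sliding or free edges. We split $u$ into a Helmholtz part and an evanescent part, and show that the first is exponentially larger than the second at some point a fixed distance from the boundary. From this we deduce that, for large $k$, the nodal set has measure at least $ck$ in every smooth bounded domain of $\R^d$ and in every polygon. For analytic domains and for polygons we also prove the upper bound $Ck$. Thus the plate version of Yau's conjecture holds in these domains, which include Chladni's free square plate.
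\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the nodal set $Z_u=\{x\in\Omega: u(x)=0\}$ of a real eigenfunction of the plate operator,
$$Hu=k^4u,\qquad H=(-\Delta)^2,$$
for large $k$. Here $\Omega\subset\R^d$ is a bounded connected Lipschitz domain with boundary $\Gamma$ and outer normal $n$. We always assume that either
\begin{itemize}
\item[(S)] $d\ge2$ and $\Gamma$ is of class $C^\infty$, or
\item[(P)] $d=2$ and $\Omega$ is a polygon, not necessarily convex.
\end{itemize}
An \emph{edge} is a component of $\Gamma$ in case (S) and an open side in case (P). Each edge carries one of Kirchhoff's four boundary conditions, and different edges may carry different ones:
\begin{equation}\label{bc}
\begin{aligned}
&\text{clamped: } u=\partial_nu=0; &\qquad&\text{simply supported: } u=\mathcal Mu=0;\\
&\text{sliding: } \partial_nu=\mathcal Nu=0; &&\text{free: } \mathcal Mu=\mathcal Nu=0,
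\end{aligned}
\end{equation}
where
$$\mathcal Mu=\sigma\Delta u+(1-\sigma)\nabla^2u(n,n),\qquad
\mathcal Nu=\partial_n\Delta u+(1-\sigma)\operatorname{div}_\Gamma\big((\nabla^2u\,n)_{\rm tan}\big).$$
The Poisson ratio $\sigma$ satisfies $-\frac1{d-1}<\sigma\le\frac9{10}$. For $d=2$ this contains the whole physical range $-1<\sigma\le\frac12$. Precisely, $H$ is the operator of the form
$$\fa(u,\phi)=\int_\Omega\sigma\Delta u\,\Delta\bar\phi+(1-\sigma)\nabla^2u:\nabla^2\bar\phi\;dx$$
on the space $\mathcal V$ of functions in $H^2(\Omega)$ that satisfy those conditions $u=0$, $\partial_nu=0$ which occur in \eqref{bc}.

The sets $Z_u$ are the figures which Chladni \cite{Ch} made visible in 1787 by scattering sand on vibrating plates. The mathematical theory of nodal sets has been developed mostly for membranes, that is, for $-\Delta u=k^2u$. In that setting Yau \cite{Ya} conjectured that
\begin{equation}\label{yau}
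ck\le \Ha^{d-1}(Z_u)\le Ck.
\end{equation}
Br\"uning \cite{Br} proved the lower bound on surfaces. Donnelly and Fefferman \cite{DF1,DF2} proved both bounds on analytic manifolds, with or without boundary. Logunov \cite{Lo} proved the lower bound for smooth metrics, and Logunov, Malinnikova, Nadirashvili and Nazarov \cite{LMNN} proved the upper bound for Dirichlet eigenfunctions in $C^1$ Euclidean domains.

For plates, the closest earlier result is that of Lin and Zhu \cite{LZ}, who obtained the upper bound in \eqref{yau} for clamped plates with analytic boundary; see also Zhu \cite{Zh}. To our knowledge the lower bound has remained open, apart from explicit examples and the cases in which $H$ is the square of a Laplacian. There is a real obstacle. The proofs for membranes start from the fact that every ball of radius $C/k$ contains a zero, whereas $\Delta^2-k^4$ has positive solutions such as $e^{kx_1}$. Indeed, Enciso and Greilhuber \cite{EG} constructed small deformations of the disc which have clamped eigenfunctions of arbitrarily high frequency with no zero in a disc of fixed radius. Corners are an obstacle to the upper bound: Coffman \cite{Co} showed that clamped eigenfunctions can change sign infinitely often near a right angle.

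Our starting point is the identity
\begin{equation}\label{res}
(\Delta^2-k^4)^{-1}=\frac1{2k^2}\big[(-\Delta-k^2)^{-1}-(-\Delta+k^2)^{-1}\big],
\end{equation}
on which Feng, Soffer and Yao \cite{FSY} based their decay estimates for $(-\Delta)^2+V$ in $\R^d$. It reduces a fourth-order problem to a propagating and an evanescent problem of second order. The form of \eqref{res} for eigenfunctions, familiar from the computation of the modes of a circular plate, is
\begin{equation}\label{split}
u=v+w,\qquad v=\tfrac12(u-k^{-2}\Delta u),\qquad w=\tfrac12(u+k^{-2}\Delta u),
\end{equation}
where $\Delta v=-k^2v$ and $\Delta w=k^2w$. The part $v$ oscillates, while $w$ need not change sign. We shall show that the boundary conditions force $v$ to dominate in a region of fixed size.

Our first main result is the \emph{lower bound}. Constants may depend on $\Omega$, $\sigma$ and the boundary conditions, but never on $u$ or $k$.

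\begin{theorem}\label{lower}
Assume (S) or (P). There are $c,k_0>0$ such that every real eigenfunction with $k\ge k_0$ satisfies

(i) $\Ha^{d-1}(Z_u)\ge ck$;

(ii) each of the sets $\{u>0\}$ and $\{u<0\}$ has volume at least $c$.
\end{theorem}

The second one is the \emph{two-sided estimate}.

\begin{theorem}\label{twosided}
Let $\Gamma$ be real-analytic, or let $\Omega$ be a polygon. There are $c,C,k_0>0$ such that every real eigenfunction with $k\ge k_0$ satisfies
$$ck\le\Ha^{d-1}(Z_u)\le Ck.$$
\end{theorem}

Put $y(x)=\operatorname{dist}(x,\Gamma)$. If $u$ is normalized, then $|w|\lesssim k^{d/2}e^{-ky}$ for $y\ge1/k$. Both theorems use the fact that $v$ cannot decay at this rate.

\begin{theorem}\label{dominant}
Assume (S) or (P). There are $c_0,k_0>0$ such that, if $\|u\|_{L^2(\Omega)}=1$ and $k\ge k_0$, then
$$\max_{y(x)\ge1/k}\ e^{ky(x)}|v(x)|\ge e^{c_0k}.$$
\end{theorem}

The Carleman estimates of Le Rousseau and Robbiano \cite{LRR} and of Le Rousseau and Zongo \cite{LRZ} bound $u$ from below on interior sets by $e^{-Ck}$, with an unspecified $C$. This does not compare $v$ with $w$, for which the precise rate is needed. We obtain that rate in Sections \ref{sec2} and \ref{sec3} from a model problem on the half-line. On a free edge there are eigenfunctions for which $v$ does decay exponentially, namely the edge waves of Konenkov \cite{Ko}, and we must check that they decay slowly enough.

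In Section \ref{sec4} we pass from Theorem \ref{dominant} to Theorem \ref{lower} by the complex-analytic method of Donnelly and Fefferman. In Section \ref{sec5} we prove the upper bound. Away from corners we add a variable and use analyticity, as Lin and Zhu do. At a corner we continue $u$ analytically in the dilation parameter, an idea which goes back to Aguilar and Combes \cite{AC}.

\textbf{Notations.} We write $h=1/k\le1$ and normalize $\|u\|_{L^2(\Omega)}=1$. The symbol $\|\cdot\|$ is an $L^2$ norm, and $\|f\|_{H^m_h}=\sum_{|\alpha|\le m}\|(h\partial)^\alpha f\|$. The notation $A\lesssim B$ means $A\le CB$. Neighborhoods of boundary points are taken in $\overline\Omega$.

\section{The splitting of eigenfunctions of $H=(-\Delta)^2$}\label{sec2}

By \eqref{split} we have
\begin{equation}\label{vw}
u=v+w,\qquad h^2\Delta u=w-v,\qquad h^2\Delta v=-v,\qquad h^2\Delta w=w.
\end{equation}
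In this section we first bound the two parts, and then study how the boundary conditions couple them.

\subsection{A priori estimates of $v$ and $w$}

\begin{lemma}\label{apriori}
(i) We have $\|v\|+\|w\|\lesssim1$. Let $\cO$ be a relatively open subset of $\overline\Omega$ whose closure contains no vertex. Then for $f=u,v,w$ and every $\alpha$,
$$\|(h\partial)^\alpha f\|_{L^2(\cO)}+h^{1/2}\|(h\partial)^\alpha f\|_{L^2(\cO\cap\Gamma)}+h^{d/2}\|(h\partial)^\alpha f\|_{L^\infty(\cO)}\lesssim1.$$

(ii) If $y(x)\ge h$, then $|v(x)|\lesssim h^{-d/2}$ and $|w(x)|\lesssim h^{-d/2}e^{-y(x)/h}$.
\end{lemma}

\begin{proof}
Since $-\frac1{d-1}<\sigma<1$, we have $\|\nabla^2u\|^2\lesssim\fa(u,u)=k^4$. This gives the first bound. The form is coercive, so the boundary problem is elliptic. Thus (see \cite[Chapter 2]{LM})
$$\|u\|_{H^{m+4}(\cO)}\lesssim\|\Delta^2u\|_{H^m(\cO')}+\|u\|_{L^2(\cO')}$$
whenever $\cO\Subset\cO'$ and $\cO'$ stays away from the vertices. Induction and interpolation give $\|u\|_{H^m_h(\cO)}\lesssim1$ for all $m$. The rest of (i) follows from the trace and Sobolev inequalities at scale $h$.

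The bound for $v$ in (ii) is the interior estimate in $B(x,h)$. The mean of $w$ over the sphere of radius $t$ about $x$ equals $w(x)I(t/h)$, where $I(t)$ is the mean of $e^{t\omega_1}$ over $\omega\in S^{d-1}$. Multiplying by $I$ and using the Cauchy--Schwarz inequality, we get
$$|w(x)|\ \big\|I(|\cdot|/h)\big\|_{L^2(B(0,y(x)))}\le\|w\|.$$
Since $I(t)\gtrsim(1+t)^{-(d-1)/2}e^t$, the norm on the left is at least $ch^{d/2}e^{y(x)/h}$.
\end{proof}

\subsection{The model problem on the half-line}

On a smooth part of $\Gamma$ we have
\begin{equation}\label{MN}
\mathcal Mu=\Delta u-(1-\sigma)\Delta_\Gamma u+\cdots,\qquad
\mathcal Nu=\partial_n\Delta u+(1-\sigma)\Delta_\Gamma\partial_nu+\cdots,
\end{equation}
where the dots denote terms of order at most one and two respectively. We replace $-h^2\Delta_\Gamma$ by a number $r\ge0$ and put $s=(1-\sigma)r$. For $V,W\in C^2_c([0,\infty))$ define
\begin{equation}\label{ode}
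f_1=V''-(r-1)V,\qquad f_2=W''-(r+1)W,
\end{equation}
and $v_0=V(0)$, $v_1=-V'(0)$, $w_0=W(0)$, $w_1=-W'(0)$. By \eqref{vw} and \eqref{MN}, the quantities $u$, $h\partial_nu$, $h^2\mathcal Mu$, $h^3\mathcal Nu$ correspond, in this order, to
\begin{equation}\label{four}
v_0+w_0,\qquad v_1+w_1,\qquad (1+s)w_0-(1-s)v_0,\qquad (1-s)w_1-(1+s)v_1.
\end{equation}
Let $g\in\C^2$ be the pair of expressions in \eqref{four} which belongs to the edge under consideration.

The next lemma says that edge waves decay at a rate smaller than $k$.

\begin{lemma}\label{edge}
There is $\theta_0\in(0,1)$ such that $(1+s)^2\sqrt{r-1}\ne(1-s)^2\sqrt{r+1}$ for all $r\ge1+\theta_0^2$.
\end{lemma}

\begin{proof}
Let $a=1-\sigma\in[\frac1{10},2)$, so that $s=ar$. Then
$$(1-s)^4(r+1)-(1+s)^4(r-1)=2\Big[1+\Big(6-\frac4a\Big)s^2-\Big(\frac4a-1\Big)s^4\Big].$$
The bracket is a quadratic polynomial in $s^2$, with constant term $1$ and negative leading coefficient. So it has exactly one zero $r_*>0$, and it is positive for $r<r_*$. At $r=2$ the left side is $3(1-2a)^4-(1+2a)^4$. This is negative because $|1-2a|\le\frac23(1+2a)$. Hence $r_*<2$, and we choose $\theta_0\in(0,1)$ with $1+\theta_0^2>r_*$.
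\end{proof}

From now on we fix $\theta_0<\theta_1<\theta<1$.

\begin{proposition}\label{model}
For every $r_1>0$ there is $C$ such that, for $0\le r\le r_1$ and each of the conditions \eqref{bc},
$$\|V\|+\|W\|\le C\mathcal E,\qquad \mathcal E=\|e^{\theta_1Y}f_1\|+\|f_2\|+|g|.$$
The norms are taken in $L^2((0,\infty),dY)$.
\end{proposition}

\begin{proof}
If $\kappa>0$, $\phi\in C_c^2([0,\infty))$ and $\phi''-\kappa^2\phi=f$, then
\begin{equation}\label{dec}
|\phi'(0)+\kappa\phi(0)|\le C\|f\|,\qquad\|\phi\|\le C(|\phi(0)|+\|f\|),
\end{equation}
with $C$ locally bounded in $\kappa$. The first estimate follows by integrating $f$ against $e^{-\kappa Y}$. The second is the energy estimate for $\phi-\phi(0)e^{-\kappa Y}$. With $\kappa=\sqrt{r+1}$ we obtain
\begin{equation}\label{W}
w_1=\kappa w_0+O(\mathcal E),\qquad\|W\|\lesssim|w_0|+\mathcal E.
\end{equation}
Let $\mu^2=r-1$.

\emph{Case 1: $r\le1+\theta_0^2$.} As $V$ has compact support,
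$$V(Y)=\int_Y^\infty\frac{\sinh(\mu(Y'-Y))}{\mu}f_1(Y')\,dY'.$$
Since $|\operatorname{Re}\mu|\le\theta_0<\theta_1$, it follows that $|V(Y)|+|V'(Y)|\lesssim e^{-\theta_1Y}\mathcal E$. So $\|V\|$, $v_0$ and $v_1$ are $O(\mathcal E)$. For every type of edge, $g$ contains one of the first three expressions in \eqref{four}. Any of them, together with \eqref{W}, gives $w_0=O(\mathcal E)$. Hence $\|W\|\lesssim\mathcal E$.

\emph{Case 2: $1+\theta_0^2\le r\le r_1$.} Now $\mu\ge\theta_0$, and \eqref{dec} gives $v_1=\mu v_0+O(\mathcal E)$ and $\|V\|\lesssim|v_0|+\mathcal E$. Up to $O(\mathcal E)$, the expressions \eqref{four} are the linear forms in $(v_0,w_0)$ with coefficients
$$(1,1),\qquad(\mu,\kappa),\qquad(s-1,\,1+s),\qquad(-(1+s)\mu,\,(1-s)\kappa).$$
The determinants for the clamped, simply supported, sliding and free edge are
$$\kappa-\mu,\qquad 2,\qquad 2\mu\kappa,\qquad (1+s)^2\mu-(1-s)^2\kappa.$$
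None of them vanishes on the compact interval in question, by Lemma \ref{edge}. So $v_0$ and $w_0$ are $O(\mathcal E)$, and the estimate follows.
\end{proof}

\section{Dominance of the Helmholtz part------Carleman argument}\label{sec3}

In this section we prove Theorem \ref{dominant}. We use the following Carleman estimate with boundary terms. It is of a standard type, compare \cite{LR}, and its proof is given in Appendix A1.

\begin{lemma}\label{carleman}
Let $\cO$ be as in Lemma \ref{apriori}. Let $\varphi\in C^\infty(\overline\cO)$ satisfy, for some $K>0$,
\begin{equation}\label{weight}
|\nabla\varphi|\le1,\qquad\nabla^2\varphi\ge-K,\qquad\nabla^2\varphi(\nabla\varphi,\nabla\varphi)\ge3K.
\end{equation}
Then for small $h$ and all real $f\in C^\infty(\overline\Omega)$ with compact support in $\cO$,
$$\|e^{\varphi/h}f\|^2\lesssim h^{-1}\|e^{\varphi/h}(h^2\Delta+1)f\|^2+\int_\Gamma e^{2\varphi/h}\big(f^2+|h\nabla f|^2\big).$$
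\end{lemma}

\begin{proof}[\bf Proof of Theorem \ref{dominant}]
Suppose that the theorem is false. Then there is a sequence of normalized eigenfunctions with $h\to0$ and
\begin{equation}\label{contra}
|v(x)|\le e^{(o(1)-y(x))/h}\qquad\text{for }y(x)\ge h,
\end{equation}
where $o(1)$ is uniform in $x$. We shall show that $\|u\|\to0$, which is a contradiction. By \eqref{contra} and Lemma \ref{apriori}(ii), $u\to0$ uniformly on compact subsets of $\Omega$. It remains to consider the boundary.

Fix a point $p$ of an edge. Near $p$ we use the coordinates $x=x'-y\,n(x')$ with $x'\in\Gamma$. In a fixed neighborhood of $p$ we have, for every $\alpha$,
\begin{equation}\label{contra2}
|(h\partial)^\alpha v|\lesssim e^{(o(1)-y)/h}.
\end{equation}
For $y\ge2h$ this follows from \eqref{contra} by interior estimates, and for $y\le2h$ from Lemma \ref{apriori}(i).

\smallskip
\emph{Step 1: We remove the factor $e^{o(1)/h}$.} We claim that in some neighborhood $\cO_1$ of $p$,
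\begin{equation}\label{weighted}
\sum_{|\alpha|\le2}\|e^{\theta y/h}(h\partial)^\alpha v\|_{L^2(\cO_1)}\lesssim h^{-1/2}.
\end{equation}
Choose a cutoff $\chi_2(x')$ with small support which equals $1$ near $p$. Choose a smooth $\psi(x')\ge0$ which vanishes near $p$ and equals $1$ on the support of $\nabla\chi_2$. Let $K$ be a positive upper bound for $|\nabla^2y|+|\nabla^2\psi|$ in the coordinate neighborhood, and put
$$\varphi=\theta y+Ly^2-\epsilon\psi,\qquad L=2K/\theta^2.$$
Take $\delta>0$ small with $\theta+2L\delta<1$. Then take $\epsilon\in(0,1]$ so small that $|\nabla\varphi|\le1$ for $y\le\delta$. For $y\le\delta$ we have
$$\nabla^2\varphi\ge2L\,\nabla y\otimes\nabla y-K,\qquad\nabla y\cdot\nabla\varphi\ge\theta.$$
Hence \eqref{weight} holds.

Let $\chi=\chi_1(y)\chi_2(x')$, where $\chi_1=1$ on $[0,\delta/2]$ and $\chi_1$ is supported in $[0,\delta)$. Apply Lemma \ref{carleman} to $f=\chi(h\partial)^\alpha v$. As $(h\partial)^\alpha v$ solves the Helmholtz equation, $(h^2\Delta+1)f$ is supported in the support of $\nabla\chi$. There
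$$\varphi-y\le-(1-\theta-L\delta)y-\epsilon\psi\le-c<0.$$
So the first term on the right in Lemma \ref{carleman} is exponentially small, by \eqref{contra2}. The boundary term is $O(h^{-1})$, by Lemma \ref{apriori}(i) and since $\varphi\le0$ on $\Gamma$. Near $p$ we have $\chi=1$ and $\varphi\ge\theta y$. This proves \eqref{weighted}.

\smallskip
\emph{Step 2: We show that $u\to0$ in $L^2$ near $p$.} Let $\Gamma'$ be the edge through $p$ in case (S), and the line containing it in case (P). Put $\mathcal R=-h^2\Delta_{\Gamma'}$. Let $\chi$ now be a cutoff of the same product form, supported in $\cO_1$ and equal to $1$ near $p$. Define the $L^2(\Gamma')$-valued functions
$$V(Y)=h^{1/2}(\chi v)(hY,\cdot),\qquad W(Y)=h^{1/2}(\chi w)(hY,\cdot),\qquad Y\ge0.$$
Their $L^2$ norms are comparable to $\|\chi v\|$ and $\|\chi w\|$. Define $f_1,f_2,g$ by \eqref{ode} and \eqref{four}, with the operator $\mathcal R$ in place of $r$.

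In our coordinates $\Delta=\partial_y^2+\Delta_{\Gamma'}+yE_2+E_1$, where $E_j$ is a differential operator of order at most $j$. By \eqref{vw} and \eqref{weighted}, and since $\theta_1<\theta$,
$$\|e^{\theta_1Y}f_1\|\lesssim\sum_{|\alpha|\le2}\|(y+h)e^{\theta_1y/h}(h\partial)^\alpha v\|_{L^2(\cO_1)}\lesssim h\cdot h^{-1/2}.$$
In the same way
$$\|f_2\|\lesssim\sum_{|\alpha|\le2}\|(y+h)(h\partial)^\alpha w\|_{L^2(\cO_1)}\lesssim h^{1/2}.$$
Here we used Lemma \ref{apriori}(i) for $y\le h^{1/2}$, and Lemma \ref{apriori}(ii) with interior estimates for $y\ge h^{1/2}$.

Since $u$ satisfies the boundary conditions, $g$ consists only of the lower order terms in \eqref{MN} and of commutators with $\chi$. Each of these carries an extra factor $h$. So the trace bounds in Lemma \ref{apriori}(i) give $\|g\|_{L^2(\Gamma')}\lesssim h^{1/2}\cdot h\cdot h^{-1/2}=h$.

Now diagonalize $\mathcal R$, by its eigenfunctions in case (S) and by the Fourier transform in case (P). Apply Proposition \ref{model} to the components with $r\le r_1$. For the other components use $\|\mathcal RV\|+\|\mathcal RW\|\lesssim1$. We obtain
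$$\|V\|+\|W\|\le C(r_1)h^{1/2}+C/r_1.$$
Letting $h\to0$ and then $r_1\to\infty$, we find that $\|\chi u\|\to0$. By compactness, this finishes the proof in case (S).

\smallskip
\emph{Step 3: We show that no mass remains at a vertex.} In case (P) we now know that $u\to0$ in $L^2$ away from the vertices. By interpolation with Lemma \ref{apriori}(i), the convergence holds there in $H_h^2$.

Put a vertex at the origin. Let $\chi$ be a radial cutoff which equals $1$ on a disc $B$ and is supported in a larger disc where $\Omega$ is a sector. For small $t$ the map $\Phi_t(x)=e^{t\chi(x)}x$ is a diffeomorphism of $\overline\Omega$. It preserves each side and its normal direction. So $u_t=u\circ\Phi_t$ belongs to $\mathcal V$. The function
$$J(t)=\fa(u_t,u_t)-k^4\|u_t\|^2$$
is smooth in $t$, as one sees by changing variables, and $J(0)=0$. By the eigenvalue equation,
$$J(t)=\fa(u_t-u,u_t-u)-k^4\|u_t-u\|^2\ge-k^4\|u_t-u\|^2\ge-C_kt^2,$$
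because $u\in H^1$. Hence $J'(0)=0$. On $B$ the map $\Phi_t$ is a dilation, so
$$0=J'(0)=2\fa_B(u,u)+2k^4\|u\|_{L^2(B\cap\Omega)}^2+O\big(k^4\|u\|^2_{H_h^2(\Omega\cap\operatorname{supp}\chi\setminus B)}\big).$$
Here $\fa_B(u,u)\ge0$ is the energy in $B\cap\Omega$. The last term is $o(k^4)$. Therefore $\|u\|_{L^2(B\cap\Omega)}\to0$, and the proof is complete.
\end{proof}

\section{Lower bound of the nodal set------Donnelly--Fefferman argument}\label{sec4}

\subsection{Estimates of holomorphic functions}

The two lemmas of this subsection are versions of results in \cite{DF1}. We prove them in the form that we need. The proof of the first is in Appendix A2.

\begin{lemma}\label{subh}
Let $G\le0$ be subharmonic in $\{|z|<8\}\subset\C$, with Riesz measure $\nu=\Delta G/2\pi$. Suppose that $N=-\max_{[-1,1]}G$ is finite. Then, with an absolute constant $C$,
$$\nu(\{|z|<4\})\le CN,\qquad\int_{-1}^1|G|\,dx\le CN.$$
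Moreover, for $0<\varepsilon\le1$ and $T>0$,
$$\Big|\Big\{x\in[-1,1]:\sup_{|z|\le\varepsilon}G(x+z)>G(x)+T\Big\}\Big|\le C\varepsilon N/T.$$
\end{lemma}

\begin{lemma}\label{hol}
Let $F$ be holomorphic in the polydisc $\{|z_j|<9\}\subset\C^d$, with $|F|\le1$ and $|F(0)|=e^{-N}$. Let $Q=[-1,1]^d$. Then, with $C=C(d)$:

(i) $\int_Q\big|\log|F|\big|\,dx\le CN$;

(ii) for $0<\varepsilon\le1$ and $T>0$, the set of $x\in Q$ at which $\sup_{|z_j|\le\varepsilon}|F(x+z)|>e^T|F(x)|$ has measure at most $C\varepsilon N/T$;

(iii) $\Ha^{d-1}(Q\cap\{F=0\})\le CN$.
\end{lemma}

\begin{proof}
For (i), apply the inequality $\int_{-1}^1|G|\le C|G(0)|$ in each variable in turn.

For (ii), let $G_0=\log|F|$ and $G_j(z)=\sup_{|\zeta|\le\varepsilon}G_{j-1}(z+\zeta e_j)$ for $1\le j\le d$. These functions are plurisubharmonic in $\{|z_j|<8\}$, and $G_0\le G_j\le0$. Apply Lemma \ref{subh} to $G_{j-1}$ on a line parallel to $e_j$. The number $N$ of that lemma is then at most $\int_{-1}^1|G_0|\,dx_j$. Integrating over these lines and using (i), we get
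$$|\{x\in Q:G_j>G_{j-1}+T/d\}|\le C\varepsilon N/T.$$
Summation over $j$ gives (ii).

The set in (iii) is analytic, hence countably $(d-1)$-rectifiable. By the area formula, its measure is at most the sum over $j$ of the integral, over the lines parallel to $e_j$, of the number of its points on the line. By the bound for $\nu$ in Lemma \ref{subh}, this number is at most $C\int_{-1}^1|G_0|\,dx_j$. So (iii) follows from (i).
\end{proof}

\subsection{The lower bound}

\begin{proof}[\bf Proof of Theorem \ref{lower}]
Throughout the proof $k$ is large.

\smallskip
\emph{Step 1: The center.} Let $x_0$ be a point at which the maximum in Theorem \ref{dominant} is attained. By Lemma \ref{apriori}(ii), $y(x_0)\ge c_0/2$. The function $y$ is $1$-Lipschitz. So for $|x-x_0|\le c_0/4$, the maximality of $x_0$ and Lemma \ref{apriori}(ii) give
\begin{equation}\label{center}
|v(x)|\le e^{k|x-x_0|}|v(x_0)|,\qquad|w(x)|\lesssim k^{d/2}e^{-c_0k+k|x-x_0|}|v(x_0)|.
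\end{equation}
For later use we note that
\begin{equation}\label{ux0}
y(x_0)\ge c_0/2,\qquad|u(x_0)|\ge\tfrac12|v(x_0)|\ge e^{-Ck}.
\end{equation}

\smallskip
\emph{Step 2: Good points.} The function $e^{kt}v(x)$ is harmonic in $(x,t)$. By the Poisson formula, a harmonic function bounded by $M$ in a ball of radius $C_d\rho$ extends holomorphically to the concentric polydisc of radius $9\rho$, where it is bounded by $C_dM$. Thus, if $C_d\rho\le c_0/4$ and $k\rho\ge1$, then \eqref{center} shows that
$$F(z)=e^{-C_1k\rho}\,v(x_0+\rho z)/v(x_0)$$
satisfies the assumptions of Lemma \ref{hol} with $N=C_1k\rho$. Here $C_1$ depends only on $d$.

If $\Delta f=-f$, the mean of $f$ over the sphere $|\xi|=t$ is $f(0)j(t)$, where $j(t)$ is a positive multiple of $t^{1-d/2}J_{d/2-1}(t)$. Fix $t_0$ with $j(t_0)=-b<0$, and put $A=t_0+2$. Apply Lemma \ref{hol}(i) with Chebyshev's inequality, and Lemma \ref{hol}(ii) with $\varepsilon=A/(k\rho)$. Note that $\varepsilon N=C_1A$. We find $T$ and $C_2$, depending only on $d$, such that
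\begin{equation}\label{good}
\sup_{B(x,A/k)}|v|\le e^T|v(x)|,\qquad|v(x)|\ge e^{-C_2k\rho}|v(x_0)|
\end{equation}
on a subset of the cube $x_0+\rho Q$ which has at least half of its volume. We call the points of this subset \emph{good}.

Now fix $\rho$, small compared with $c_0$ and independent of $k$. By \eqref{center} and \eqref{good}, every good point satisfies
\begin{equation}\label{wsmall}
\sup_{B(x,A/k)}|w|\le e^{-c_0k/2}|v(x)|.
\end{equation}

\smallskip
\emph{Step 3: Zeros near a good point.} Let $x$ be good and put $f(\xi)=v(x+\xi/k)/v(x)$. Then $\Delta f=-f$, $f(0)=1$, and $|f|\le e^T$ in $B(0,A)$. Hence $|\nabla f|\le C(d)$ in $B(0,A-1)$. There is a point $\xi_1$ with $|\xi_1|=t_0$ and $f(\xi_1)\le-b$. So for some $\eta=\eta(d)\in(0,1)$,
$$f\ge\tfrac12\ \text{ on }B(0,\eta),\qquad f\le-\tfrac b2\ \text{ on }B(\xi_1,\eta).$$
By \eqref{wsmall}, $u$ has opposite signs on the balls $B(x,\eta/k)$ and $B(x+\xi_1/k,\eta/k)$. Every segment which joins them and is parallel to $\xi_1$ meets $Z_u$. Projecting onto $\xi_1^\perp$, we obtain
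$$\Ha^{d-1}\big(Z_u\cap B(x,A/k)\big)\ge c\,k^{1-d}.$$

\smallskip
\emph{Step 4: Counting.} A maximal $2A/k$-separated set of good points has at least $c(k\rho)^d$ elements. The balls $B(x,A/k)$ about these points are disjoint. Summing the last estimate over them gives (i). Each of them contains a ball of radius $\eta/k$ on which $u>0$, and another on which $u<0$. This gives (ii).
\end{proof}

\section{Upper bound of the nodal set------the dilation method}\label{sec5}

To remove the parameter $k$ we put
\begin{equation}\label{lift}
U(x,t)=u(x)\exp(e^{i\pi/4}kt).
\end{equation}
Then $(\Delta_x^2+\partial_t^4)U=0$, and $U$ satisfies \eqref{bc} on $\Gamma\times\R$. This is the boundary problem of the form
$$\tilde\fa(U,\phi)=\int\fa\big(U(\cdot,t),\phi(\cdot,t)\big)\,dt+\langle\partial_t^2U,\partial_t^2\phi\rangle.$$
The form $\tilde\fa$ is coercive on $H^2$. Indeed, after a Fourier transform in $t$, the mixed derivatives are controlled by the interpolation inequality for $\nabla_x$.

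\subsection{Estimates away from the vertices}

\begin{lemma}\label{extend}
Let $\Omega$ be an analytic domain, a polygon or a plane sector. Let $K\subset\overline\Omega$ be a compact set without vertices, and let $\cO$ be a neighborhood of $K$. There are a complex neighborhood $\mathcal U$ of $K$ and a constant $C$ with the following property. For every $\lambda\ge0$, every $H^2$ solution of $\Delta^2f=\lambda^4f$ in $\cO$ which satisfies the boundary conditions on $\cO\cap\Gamma$ extends holomorphically to $\mathcal U$, and there
$$|f|\le Ce^{C\lambda}\|f\|_{L^2(\cO)}.$$
\end{lemma}

\begin{proof}
We use the following classical theorem. A solution of a homogeneous elliptic boundary problem with analytic coefficients, which satisfies the complementing condition, is analytic up to an analytic boundary; see \cite[Chapter 6]{Mo} or \cite[Chapter 8]{LM}. It applies to the problem for $\tilde\fa$, since coercivity implies the complementing condition.

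Fix $p\in K$. The square integrable solutions $U$ of that problem in $\cO\times(-1,1)$ form a Hilbert space, on which each derivative at $(p,0)$ is a continuous functional. Each solution satisfies $|\partial^\alpha U(p,0)|\le m^{|\alpha|+1}\alpha!$ for all $\alpha$, with some $m$. By Baire's theorem there is a single $m$ such that
$$|\partial^\alpha U(p,0)|\le m^{|\alpha|+1}\alpha!\,\|U\|$$
for all $U$ and $\alpha$. Applying this to $U=f(x)\exp(e^{i\pi/4}\lambda t)$, we obtain the extension and the bound near $p$. Finitely many of these local extensions suffice, and they agree after the neighborhoods are shrunk.
\end{proof}

\begin{lemma}\label{chain}
Let $K\subset\R^d$ be compact and connected, and let $\mathcal U$ be a complex neighborhood of $K$. If $F$ is holomorphic in $\mathcal U$, $|F|\le1$ and $\max_K|F|\ge e^{-N}$, then
$$\int_K\big|\log|F|\big|\,dx+\Ha^{d-1}(K\cap\{F=0\})\le C(K,\mathcal U)\,N.$$
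\end{lemma}

\begin{proof}
Cover $K$ by finitely many small open cubes, each of which meets $K$. Their union is connected. Suppose that one of the cubes contains a point at which $|F|\ge e^{-N'}$. Lemma \ref{hol}, centered at that point, bounds both quantities on the cube by $CN'$. Hence every cube which overlaps it contains a point at which $|F|\ge e^{-C'N'}$. In a bounded number of such steps we reach all the cubes.
\end{proof}

\subsection{Estimates near a vertex}

Let $\Omega$ be a polygon. After a dilation we may assume that $\Omega$ coincides with a sector in the unit disc about each vertex. Put one vertex at the origin and call its sector $\mathcal C$. Let $B_\rho$ be the intersection of $\mathcal C\times\R$ with the ball of radius $\rho$ in $\R^3$.

We say that $U$ is a \emph{solution in $B_R$} if the following two conditions hold. First, $U\in H^2(B_\rho)$ for all $\rho<R$, and $U$ satisfies the conditions which define $\mathcal V$. Second, $\tilde\fa(U,\phi)=0$ for all such functions $\phi$ which vanish near the sphere of radius $R$. Solutions satisfy the Caccioppoli inequality
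\begin{equation}\label{cacc}
(R-\rho)\|\nabla U\|_{L^2(B_\rho)}+(R-\rho)^2\|\nabla^2U\|_{L^2(B_\rho)}\le C\|U\|_{L^2(B_R)},\qquad0<\rho<R,
\end{equation}
where $\nabla=\nabla_{x,t}$; see Appendix A3. It gives the following quantitative unique continuation at the vertex. Put
$$K_1=\overline{\mathcal C}\cap\{1/3\le|x|\le2\}.$$

\begin{proposition}\label{vertex}
Suppose that $\|u\|_{L^2(\mathcal C\cap\{e^{-4}\le|x|\le2e^{-4}\})}\ge e^{-C_0k}$. Then there are $C,m>0$, independent of $u$ and $k$, such that
$$\max_{x\in K_1}|u(e^{-l}x)|\ge\exp(-Ck\,l^{m})\qquad\text{for all integers }l\ge4.$$
\end{proposition}

\begin{proof}
\emph{Step 1: Derivatives along dilations.} Let $\mathcal D=x\cdot\nabla_x+t\partial_t$. Dilates of solutions are solutions. If $U$ is a solution in $B_R$, the quotients $\epsilon^{-1}(U(e^\epsilon\cdot)-U)$ converge to $\mathcal DU$ in $L^2(B_\rho)$ for each $\rho<R$. By \eqref{cacc} they also converge in $H^2(B_\rho)$. Hence $\mathcal DU$ is again a solution. For $\rho=e^{-a}R$ with $a>0$, \eqref{cacc} gives
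$$\|\mathcal DU\|_{L^2(B_\rho)}\le\frac{C\rho}{R-\rho}\|U\|_{L^2(B_R)}\le\frac Ca\|U\|_{L^2(B_R)}.$$
We apply this $j$ times, with $a=L/j$, to the function \eqref{lift}. This yields
\begin{equation}\label{Dj}
\|\mathcal D^jU\|_{L^2(B_{e^{-L}})}\le(Cj/L)^j\|U\|_{L^2(B_1)}\le(Cj/L)^je^{Ck},\qquad L>0.
\end{equation}

\emph{Step 2: Complex dilations.} Let $E=\{(x,t):x\in\mathcal C,\ 1\le|x|\le2,\ |t|\le1\}\subset B_3$. For real $\tau>\log3$ define $F(\tau)=U(e^{-\tau}\cdot)\in L^2(E)$. By \eqref{Dj} with $L=\tau-\log3$, for $\tau\ge3$ we have
$$\|F^{(j)}(\tau)\|\le e^{3\tau/2}(Cj/\tau)^je^{Ck}.$$
So there is $c\in(0,1)$ such that, for each $\tau\ge4$, $F$ extends holomorphically to the disc of radius $8c\tau$ about $\tau$. On this disc the function $G=\log\|F\|$ is subharmonic and
$$G\le C(k+\tau).$$

\emph{Step 3: Iteration.} By assumption $G(\tau_0)\ge-M_0$, with $\tau_0=4$ and $M_0=Ck$. Suppose that $G(\tau_i)\ge-M_i$. Lemma \ref{subh}, applied to $G(\tau_i+c\tau_iz)-C(k+\tau_i)$, gives
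\begin{equation}\label{L1}
\int_{\tau_i}^{(1+c)\tau_i}|G|\,d\tau\le C\tau_i(M_i+k+\tau_i).
\end{equation}
Hence there is $\tau_{i+1}\in[(1+\frac c2)\tau_i,(1+c)\tau_i]$ with $G(\tau_{i+1})\ge-M_{i+1}$, where $M_{i+1}=C(M_i+k+\tau_i)$. Thus $M_i\le C^{i+1}k$, while $\tau_i$ grows geometrically. Summing \eqref{L1}, we find $m\ge1$ such that
$$\int_4^{l+1}|G|\,d\tau\le Ck\,l^m\qquad(l\ge4).$$
So each interval $[l,l+1]$ contains a point $\tau$ with $G(\tau)\ge-Ck\,l^m$. For this $\tau$ we have $e^{-\tau}x\in e^{-l}K_1$ whenever $(x,t)\in E$. Since $|U|\le e^k|u|$ for $|t|\le1$, the proposition follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{twosided}]
The lower bound is Theorem \ref{lower}. If $\Gamma$ is analytic, the upper bound follows from Lemmas \ref{extend} and \ref{chain} with $K=\overline\Omega$, $F=e^{-Ck}u$ and $N=C'k$.

Let $\Omega$ be a polygon, dilated as above. Let $K$ be $\overline\Omega$ with the open discs of radius $\min(e^{-4},c_0/2)$ about the vertices removed. This set is connected, and it contains the point $x_0$ of \eqref{ux0}. Lemmas \ref{extend} and \ref{chain} give
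$$\Ha^1(Z_u\cap K)+\int_K\big|\log|u|\big|\,dx\le Ck.$$
By Jensen's inequality, the bound for the integral implies the assumption of Proposition \ref{vertex} at each vertex.

For $l\ge4$, the function $u_l(x)=u(e^{-l}x)$ solves the plate equation in $\mathcal C\cap\{|x|<3\}$ with frequency $e^{-l}k\le k$. Its $L^2$ norm there is at most $e^l$. By Lemma \ref{extend}, $|u_l|\le e^{C(k+l)}$ in a complex neighborhood of $K_1$ which does not depend on $l$. Proposition \ref{vertex} and Lemma \ref{chain} now give $\Ha^1(K_1\cap\{u_l=0\})\le Ck\,l^m$. The sets $e^{-l}K_1$, $l\ge4$, cover $\mathcal C\cap\{0<|x|\le e^{-4}\}$. Therefore
$$\Ha^1\big(Z_u\cap\{|x|\le e^{-4}\}\big)\le Ck\sum_{l\ge4}e^{-l}l^m\le C'k.$$
Adding the contributions of the vertices completes the proof.
\end{proof}

\begin{remark}
If $\Gamma$ is only $C^\infty$, then \eqref{ux0}, the interior case of Lemma \ref{extend} and Lemma \ref{chain} give $\Ha^{d-1}(Z_u\cap K)\le C_Kk$ for every compact $K\subset\Omega$. So the order $k$ in Theorem \ref{lower} is sharp in this sense as well. We do not prove the upper bound up to a boundary which is smooth but not analytic. The restriction $\sigma\le\frac9{10}$ enters only through Lemma \ref{edge}, and it can be replaced by $\sigma<1$ if no edge is free.
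\end{remark}

\section{Appendix}

\noindent{\bf A1: Proof of Lemma \ref{carleman}.}
Put $z=e^{\varphi/h}f$ and $\beta=\int_\Gamma(z^2+|h\nabla z|^2)$. Then $-e^{\varphi/h}(h^2\Delta+1)f=Sz+Az$, where
$$S=-h^2\Delta-1-|\nabla\varphi|^2,\qquad A=2h\nabla\varphi\cdot\nabla+h\Delta\varphi.$$
Integration by parts gives
$$\langle Sz,Az\rangle=2h\int\nabla^2\varphi(h\nabla z,h\nabla z)+\nabla^2\varphi(\nabla\varphi,\nabla\varphi)z^2\,dx+O\big(h^2\|z\|\|h\nabla z\|+h\beta\big).$$
Since $|\nabla\varphi|\le1$, it also gives
$$\|h\nabla z\|^2\le\langle Sz,z\rangle+2\|z\|^2+Ch\beta\le\tfrac52\|z\|^2+\tfrac12\|Sz\|^2+Ch\beta.$$
By \eqref{weight} we conclude that
\begin{align*}
\|Sz+Az\|^2&\ge\|Sz\|^2+4hK\big(3\|z\|^2-\|h\nabla z\|^2\big)-Ch^2\|z\|\|h\nabla z\|-Ch\beta\\
&\ge(1-Ch)\|Sz\|^2+(2K-Ch)h\|z\|^2-Ch\beta.
\end{align*}
For small $h$ this is the desired estimate.\qed

\medskip
\noindent{\bf A2: Proof of Lemma \ref{subh}.}
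Let $\mathcal G$ be the positive Green function of the disc $\{|z|<7\}$. By the Riesz representation, $-G=\int\mathcal G(\cdot,\zeta)\,d\nu(\zeta)+P$ in this disc, where $P\ge0$ is harmonic. Evaluating at a point of $[-1,1]$ where $G=-N$, we get $\nu(\{|z|<4\})\le CN$. By Harnack's inequality we also get
$$G(z)=\int_{|\zeta|<4}\log|z-\zeta|\,d\nu(\zeta)+P_1(z),\qquad|P_1|+|\nabla P_1|\le CN\ \text{ for }|z|\le2.$$
The bound for $\int_{-1}^1|G|$ follows at once.

For the last assertion put $\zeta'=\zeta+i\varepsilon$ if $\operatorname{Im}\zeta\ge0$, and $\zeta'=\zeta-i\varepsilon$ otherwise. For real $x$ we have $|x-\zeta'|\ge\max(\varepsilon,|x-\zeta|)$. If $|z|\le\varepsilon$, then
$$\log\Big|1+\frac z{x-\zeta}\Big|\le\operatorname{Re}\frac z{x-\zeta'}+C\log\Big(1+\frac{\varepsilon^2}{|x-\zeta|^2}\Big).$$
For $|x-\zeta|\ge\varepsilon$ this follows from $\log|1+a|\le\operatorname{Re}a+|a|^2/2$. For $|x-\zeta|<\varepsilon$ it follows from $|z/(x-\zeta')|\le1$. Therefore
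$$\sup_{|z|\le\varepsilon}G(x+z)-G(x)\le\varepsilon\Big|\int_{|\zeta|<4}\frac{d\nu(\zeta)}{x-\zeta'}\Big|+C\int_{|\zeta|<4}\log\Big(1+\frac{\varepsilon^2}{|x-\zeta|^2}\Big)d\nu(\zeta)+C\varepsilon N.$$
The last two terms have integral at most $C\varepsilon N$ over $[-1,1]$.

The imaginary part of $1/(x-\zeta')$ is $\pm\pi$ times a Poisson kernel, and the real part is $\pi$ times the Hilbert transform of that kernel. So the imaginary part of the first integral has $L^1(\R)$ norm at most $CN$. Its real part is the Hilbert transform of a function with $L^1(\R)$ norm at most $CN$. The assertion follows from Chebyshev's inequality and the weak type $(1,1)$ inequality for the Hilbert transform.\qed

\medskip
\noindent{\bf A3: Proof of \eqref{cacc}.}
We may assume $\rho\ge R/2$. Let $\rho\le\rho_1<\rho_2<R$ and $\delta=\rho_2-\rho_1$. Let $\chi$ be a radial cutoff in $\R^3$ which equals $1$ on $B_{\rho_1}$, vanishes outside $B_{\rho_2}$ and satisfies $|\nabla^j\chi|\lesssim\delta^{-j}$. Since $\partial_n\chi=0$ on the faces of $\mathcal C\times\R$, the function $\chi^2U$ is an admissible test function. So $\tilde\fa(U,\chi^2U)=0$. By coercivity and Leibniz's rule,
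$$\|\nabla^2U\|^2_{L^2(B_{\rho_1})}\lesssim\tilde\fa(\chi U,\chi U)\lesssim\big(\|\nabla^2U\|_{L^2(B_{\rho_2})}+\ell\big)\ell,$$
where $\ell=\delta^{-1}\|\nabla U\|_{L^2(B_{\rho_2})}+\delta^{-2}\|U\|_{L^2(B_{\rho_2})}$.

The sets $B_{\rho_2}$ are dilates of one Lipschitz domain. So on them
$$\|\nabla U\|\le\epsilon\delta\|\nabla^2U\|+C(\epsilon\delta)^{-1}\|U\|,\qquad0<\epsilon\le1.$$
Choosing $\epsilon$ small, we obtain
$$\|\nabla^2U\|_{L^2(B_{\rho_1})}\le\tfrac18\|\nabla^2U\|_{L^2(B_{\rho_2})}+C\delta^{-2}\|U\|_{L^2(B_R)}.$$
Iterate this along the radii $R'-2^{-j}(R'-\rho)$, $j\ge0$, where $R'=(\rho+R)/2$. The resulting series converges and gives the bound for $\nabla^2U$. The bound for $\nabla U$ follows by interpolation.\qed

\end{document}
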